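\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}^{2+\nu}_*}
\newcommand{\Cs}{\mathcal{C}^{2+\nu}_*}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Rigidity for circle maps with breaks]{A short proof of universality and rigidity for circle homeomorphisms with breaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cunha and Smania proved that break-equivalent piecewise $C^{2+\nu}$ circle homeomorphisms with zero mean nonlinearity and bounded combinatorics are $C^1$ conjugate, and that each of them is $C^1$ conjugate to a unique piecewise affine map. We give a short proof that uses no renormalization. It covers almost every rotation number and puts no condition on the position of the break points.

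The conjugacy is obtained from an explicit series, which converges because averages along orbits contract the nonlinearity in $L^1$. For bounded combinatorics, convergence of the Rauzy--Veech renormalizations follows afterwards, at an exponential rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

When is a topological conjugacy between two circle maps differentiable? For diffeomorphisms the answer depends on the smoothness of the maps and on the arithmetic of the rotation number \cite{herman,yoccoz,sinai,katz,kt09}. Here the derivative is allowed to jump. Our purpose is to prove the theorems of Cunha and Smania \cite{cs2} on such maps by a more direct method.

All homeomorphisms and conjugacies preserve orientation, and $0<\nu\le1$. A homeomorphism $f$ of $\Sone=\mathbb{R}/\mathbb{Z}$ is \emph{piecewise $C^{2+\nu}$} if the circle can be cut into finitely many closed arcs on each of which $f$ is a $C^{2+\nu}$ diffeomorphism onto its image. Its \emph{break} at $x$ is $BP_f(x)=Df(x_-)/Df(x_+)$, and its \emph{mean nonlinearity} is
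\[
\int\frac{D^2f}{Df}\,dx=\sum_x\ln BP_f(x).
\]
Two such maps are \emph{break-equivalent through} a homeomorphism $h$ if $h\circ f=g\circ h$ and $BP_g\circ h=BP_f$. By the chain rule, every conjugacy that is a $C^1$ diffeomorphism has this property.

Denote by $\Cs$ the set of piecewise $C^{2+\nu}$ homeomorphisms with zero mean nonlinearity whose rotation number $\rho=[a_1,a_2,\dots]$ is irrational and satisfies
\begin{equation}\label{arith}
\ln a_n=o(n).
\end{equation}
Almost every $\rho$ satisfies \eqref{arith}. So does every $\rho$ of \emph{bounded type}, meaning that $\sup a_n<\infty$.

Three of the results concern renormalization, for which we recall the vocabulary (see \cite{viana,cs1}). A \emph{generalized interval exchange map} (g.i.e.m.) is a bijection $f$ of $I=[0,1)$ that is continuous and increasing on each piece of a partition $\{I_\alpha\}_{\alpha\in\A}$ into $d\ge2$ intervals, closed on the left and open on the right. It is \emph{affine} if all its branches are. The orders of the $I_\alpha$ and of the $f(I_\alpha)$ form its combinatorial data. We assume that these are irreducible: for $0<j<d$, the first $j$ letters of the two orders never form the same set.

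A \emph{Rauzy--Veech step} compares the last $I_\alpha$ with the last $f(I_\alpha)$, and is defined when their lengths differ. The letter of the longer interval is the \emph{winner}, and the other letter is the \emph{loser}. One deletes the shorter interval from $I$ and takes the first return map to what is left. The piece that needs two iterates to return receives the letter of the loser, and the other pieces keep their letters. After $n$ steps one has the first return map $R^nf$ to an interval $I^n$ with left endpoint $0$, partitioned into intervals $I^n_\alpha$. The sequence of combinatorial data and winners is the \emph{combinatorics} of $f$.

Let $\Bs$ be the set of g.i.e.m.\ $f$ such that
\begin{itemize}
\item[(i)] each branch extends to a $C^{2+\nu}$ diffeomorphism of $\overline{I_\alpha}$ onto its image, and $\int D^2f/Df\,dx=0$;
\item[(ii)] all the $R^nf$ are defined and, for some $k$, every letter wins at least once in any $k$ consecutive steps;
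\item[(iii)] $f$ has at most two discontinuities.
\end{itemize}
The $k$-bounded combinatorics of \cite{cs2} implies (ii), with $2k$ in place of $k$. Hence $\Bs$ contains all the maps with zero mean nonlinearity considered there. An element of $\Bs$ with a single discontinuity is a circle homeomorphism. If two of these have the same combinatorics, there is a conjugacy that matches their partitions letter by letter (Lemma \ref{letters}). We call it the \emph{marked conjugacy}.

Let $Z_Ef$ be the restriction of $f$ to an interval $E$, with domain and image affinely rescaled to $[0,1]$. For g.i.e.m.\ $f$ and $g$ with partitions $\{I_\alpha\}$ and $\{\tilde I_\alpha\}$, put
\begin{align*}
d_{C^2}(f,g)={}&\max_\alpha\|Z_{I_\alpha}f-Z_{\tilde I_\alpha}g\|_{C^2}\\
&+\sum_\alpha\bigl||I_\alpha|-|\tilde I_\alpha|\bigr|+\sum_\alpha\bigl||f(I_\alpha)|-|g(\tilde I_\alpha)|\bigr|.
\end{align*}
Renormalizations are rescaled to $[0,1)$ before they are compared. We prove the following.

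\begin{maintheorem}\label{t1}
For every $f\in\Bs$ there are an affine g.i.e.m.\ $f_A$ with the same combinatorics and $0<\lambda<1$ such that
\[
d_{C^2}(R^nf,R^nf_A)=O(\lambda^n).
\]
\end{maintheorem}

\begin{maintheorem}[Universality]\label{t2}
Let $f,g\in\Bs$ be circle homeomorphisms with the same combinatorics that are break-equivalent through the marked conjugacy. Then one can take $f_A=g_A$.
\end{maintheorem}

\begin{maintheorem}\label{t3}
For $f$ and $g$ as in Theorem \ref{t2} there is $0<\lambda<1$ such that $d_{C^2}(R^nf,R^ng)=O(\lambda^n)$.
\end{maintheorem}

The next two theorems do not involve the combinatorics. They apply to all the circle homeomorphisms in $\Bs$, because these have rotation numbers of bounded type (Proposition \ref{bounded}).

\begin{maintheorem}[Rigidity]\label{t4}
If $f,g\in\Cs$ are break-equivalent through $h$, then $h$ is a $C^1$ diffeomorphism. If the rotation number is of bounded type, then $h$ is $C^{1+\sigma}$ for some $\sigma>0$.
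\end{maintheorem}

\begin{maintheorem}[Linearization]\label{t5}
Every $f\in\Cs$ is conjugate to a piecewise affine homeomorphism by a $C^1$ diffeomorphism fixing $0$. The piecewise affine map and the diffeomorphism are unique.
\end{maintheorem}

These statements contain Theorems 1--5 of \cite{cs2}, in which the combinatorics is always bounded and the rate is $O(\lambda^{\sqrt n})$. The exponential rate is the one expected in a remark of that paper. As there, the breaks in Theorems \ref{t2} and \ref{t3} are compared letter by letter.

The earlier proofs that we know all start from renormalization. In \cite{cs2} the convergence theorem of \cite{cs1} is combined with a stable, central and unstable splitting of the Rauzy--Veech cocycle, a shadowing argument and a contraction in a projective metric. The derivative of the conjugacy is then built on the dynamical partitions. Berk and Trujillo \cite{bt} obtained exponential convergence and $C^1$ rigidity for piecewise $C^3$ maps with typical combinatorics. Related results for g.i.e.m.\ of higher genus, including H\"older continuity of the derivative of the conjugacy, are due to Ghazouani and Ulcigrai \cite{gu1,gu2}. For nonzero mean nonlinearity, which our method does not reach, see \cite{kk,kt13} for one break and the recent work of Goncharuk, Gorbovickis and Yampolsky \cite{ggy} for several small breaks.

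We go in the opposite order. Write $\ln Df=\omega+\phi$, where $\omega$ is a step function and $\phi$ is continuous. This is possible exactly when the mean nonlinearity is zero. If $\phi=u-u\circ f$, then $f$ is piecewise affine in the coordinate $\int e^u$, so the affine model does not have to be found beforehand. To obtain $u$ we average $\phi$ repeatedly along orbits. Each average changes $\phi$ by an explicit coboundary, and the variation of the averages decays exponentially (Proposition \ref{decay}). The only dynamical results we quote are Denjoy's theorem and the Denjoy--Koksma inequality. Theorems \ref{t4} and \ref{t5} are proved in Sections \ref{s2}--\ref{s4}, and the other three are deduced in Section \ref{s5}.

\begin{rem}
Several of the ideas are borrowed. Reducing smooth conjugacy to a cohomological equation for $\ln Df$ is classical \cite{herman}. Approximating a derivative in $L^1$ by functions $(\psi\circ f)Df-\psi$ goes back to Herman's use of the ergodicity of Lebesgue measure, and it appears without a rate in \cite{nt,fgn}. Mixing estimates for Lebesgue measure on dynamical partitions are used in \cite{sinai,cs1}. Lemma \ref{doeblin} is a Doeblin argument and Lemma \ref{ly} is an inequality of Lasota--Yorke type \cite{ly}. We combine them in a weighted norm, as in \cite{hm}. Lemma \ref{affine} is a form of the uniqueness of automorphic measures of Douady and Yoccoz \cite{dy}, and Lemma \ref{heights} is a form of the positivity lemma in \cite[\S1.2.4]{mmy}. What we have not seen elsewhere is Proposition \ref{decay} and the solution of the cohomological equation that it yields.
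\end{rem}

\section{The derivative cocycle}\label{s2}

In this section $f$ is a piecewise $C^{2+\nu}$ circle homeomorphism with any irrational rotation number $\rho$ and any mean nonlinearity. The convergents of $\rho$ are $p_n/q_n$, with $q_0=1$, $q_1=a_1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$.

We write $Df$ for the right derivative. Functions of bounded variation are taken right-continuous, so the variation $\Var(\psi,J)$ on an open arc $J$ equals $|d\psi|(J)$. The norm $\|\cdot\|_1$, and integrals with no measure indicated, refer to Lebesgue measure. Put
\[
S_i\phi=\sum_{0\le l<i}\phi\circ f^l,\qquad V=\Var(\ln Df),\qquad K=e^{3V}.
\]

\subsection{Distortion}
We use two classical results \cite[Chapter VI]{herman}.
\begin{itemize}
\item \emph{Denjoy's theorem.} There is a homeomorphism $\xi$ of $\Sone$ with $\xi\circ f=\xi+\rho$. The pull-back $\mu$ of Lebesgue measure by $\xi$ is the only $f$-invariant probability measure.
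\item \emph{The Denjoy--Koksma inequality.} For $\phi$ of bounded variation and $n\ge0$, we have $\|S_{q_n}\phi-q_n\int\phi\,d\mu\|_\infty\le\Var\phi$.
\end{itemize}
Apply the inequality to $\phi=\ln Df$. Since $\int Df^{q_n}=1$ for all $n$, it gives
\begin{equation}\label{denjoy}
\int\ln Df\,d\mu=0\qquad\text{and}\qquad Df^{q_n}\ge e^{-V}.
\end{equation}
Successive divisions write any $0\le i<q_n$ as $\sum_{l<n}b_lq_l$ with $0\le b_l\le a_{l+1}$. Therefore, if $\int\phi\,d\mu=0$,
\begin{equation}\label{koksma}
\|S_i\phi\|_\infty\le(a_1+\dots+a_n)\Var\phi\qquad(0\le i<q_n).
\end{equation}

For $n\ge3$, so that $q_n\ge3$, define the open arcs
\[
J_n(x)=\{y:\ \operatorname{dist}(\xi(x),\xi(y))<1/q_n\}.
\]
They satisfy $f(J_n(x))=J_n(f(x))$, and $y\in J_n(x)$ if and only if $x\in J_n(y)$. Since $|\rho-p_n/q_n|<q_n^{-2}$, the circle can be cut into $q_n$ half-open arcs of length $1/q_n$, each containing exactly one of the points $\xi(x)+i\rho$, $0\le i<q_n$. An open ball of radius $1/q_n$ contains one of these arcs and meets at most three. Hence
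\begin{equation}\label{cover}
1\le\sum_{0\le i<q_n}\mathbf 1_{J_n(f^i(x))}\le3\quad\text{everywhere.}
\end{equation}

\begin{lemma}\label{dist}
Put $\Sigma_n=\sum_{0\le i<q_n}Df^i$. For all $n\ge3$ and $x\in\Sone$:
\begin{itemize}
\item[(a)] if $0\le i<q_n$, then $\Var(\ln Df^i,J_n(x))\le3V$ and
\[
K^{-1}\le\frac{|J_n(f^i(x))|}{Df^i(x)\,|J_n(x)|}\le K;
\]
\item[(b)] $K^{-1}\le|J_n(x)|\,\Sigma_n(x)\le3K$;
\item[(c)] $|J_{n+2m}(x)|\le3K^2(1+e^{-V})^{-m}|J_n(x)|$ for all $m\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The variation in (a) is at most $\sum_{l<i}\Var(\ln Df,J_n(f^l(x)))$, which is at most $3V$ by \eqref{cover}. Integrating $Df^i$ over $J_n(x)$ gives the rest of (a). To get (b), sum over $i$ and use $1\le\sum_{i<q_n}|J_n(f^i(x))|\le3$. Finally, $q_{n+2}\ge q_{n+1}+q_n$ and \eqref{denjoy} give
\[
\Sigma_{n+2}\ge\Sigma_n+\sum_{0\le i<q_n}(Df^{q_{n+1}}\circ f^i)\,Df^i\ge(1+e^{-V})\Sigma_n,
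\]
so (c) follows from (b).
\end{proof}

\subsection{Contraction of averages}
Define
\[
T\psi=(\psi\circ f)\,Df,\qquad M_n=\frac1{q_n}\sum_{0\le i<q_n}T^i.
\]
These operators are positive and preserve the Lebesgue integral, so they do not increase the $L^1$ norm. Note that $M_n1=\Sigma_n/q_n$.

We measure the regularity of a function $\psi$ of bounded variation at scale $n$ by the seminorm
\begin{equation}\label{W}
W_n(\psi)=\int\Var(\psi,J_n(x))\,dx=\int|J_n(y)|\;|d\psi|(y).
\end{equation}
The two integrals agree by Fubini's theorem and the symmetry of the relation $y\in J_n(x)$. In the next two proofs we write $v(x)=\Var(\psi,J_n(x))$, so that $\int v=W_n(\psi)$.

\begin{lemma}\label{doeblin}
Let $\delta=1/(3K^2)$. If $\psi$ has bounded variation and $\int\psi=0$, then
\[
\|M_n\psi\|_1\le(1-\delta)\|\psi\|_1+2W_n(\psi).
\]
\end{lemma}

\begin{proof}
Let $\psi^\pm$ be the positive and negative parts of $\psi$, and put $\chi_\pm=\psi^\pm+v$. Then $\chi_+-\chi_-=\psi$, and $\psi^\pm\le\chi_\pm(y)$ on $J_n(y)$ for every $y$. By \eqref{cover} and Lemma \ref{dist}(a),(b), for every $x$,
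\begin{align*}
\tfrac12\|\psi\|_1=\int\psi^\pm&\le\sum_{0\le i<q_n}\chi_\pm(f^i(x))\,|J_n(f^i(x))|\\
&\le K|J_n(x)|\,q_nM_n\chi_\pm(x)\le3K^2\,\frac{M_n\chi_\pm(x)}{M_n1(x)}.
\end{align*}
Thus $M_n\chi_+$ and $M_n\chi_-$ are both at least $\frac\delta2\|\psi\|_1M_n1$. This common part cancels in their difference, so
\[
|M_n\psi|\le M_n\chi_++M_n\chi_--\delta\|\psi\|_1M_n1.
\]
Integrating gives the lemma.
\end{proof}

\begin{lemma}\label{ly}
If $\psi$ has bounded variation, then
\[
W_n(M_n\psi)\le K^2\bigl(\|\psi\|_1+W_n(\psi)\bigr).
\]
\end{lemma}

\begin{proof}
Let $0\le i<q_n$. On $J_n(x)$, Lemma \ref{dist}(a) bounds the supremum of $Df^i$ by $KDf^i(x)$ and its variation by $3VKDf^i(x)$. On the same arc, $\psi\circ f^i$ has variation $v(f^i(x))$ and absolute value at most $(|\psi|+v)(f^i(x))$. The product rule for variations and the inequality $1+3V\le K$ give
\[
\Var(T^i\psi,J_n(x))\le K^2\,T^i(|\psi|+v)(x).
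\]
Integrate in $x$ and average over $i$.
\end{proof}

By Lemma \ref{dist}(c) we can fix an even integer $s\ge4$ such that $|J_{n+s}(x)|\le\frac{\delta}{8K^2}|J_n(x)|$ for all $n\ge3$ and all $x$. Put
\[
P_0=\mathrm{Id},\qquad P_j=M_{js}\cdots M_{2s}M_s.
\]

\begin{pro}[Exponential decay]\label{decay}
If $\int\psi=0$ and $\psi$ has bounded variation or is piecewise $\nu$-H\"older, then $\|P_j\psi\|_1=O(\theta^j)$ for some $0<\theta<1$.
\end{pro}

\begin{proof}
Suppose first that $\psi$ has bounded variation. The second formula in \eqref{W}, the choice of $s$ and Lemma \ref{ly} give
\[
W_{n+s}(M_n\psi)\le\frac\delta8\bigl(\|\psi\|_1+W_n(\psi)\bigr).
\]
Put $N_n(\psi)=\|\psi\|_1+4W_n(\psi)$ and $\kappa=1-\delta/2$. By Lemma \ref{doeblin}, and because $\delta\le1/3$,
\[
N_{n+s}(M_n\psi)\le\kappa\|\psi\|_1+(2+\delta/2)W_n(\psi)\le\kappa N_n(\psi).
\]
Since $M_n\psi$ again has bounded variation and zero integral, we can iterate:
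\begin{equation}\label{bv}
\|P_j\psi\|_1\le\kappa^jN_s(\psi)\le5\kappa^j\Var\psi.
\end{equation}

Now let $\psi$ be piecewise $\nu$-H\"older. Cut the circle into $m$ equal arcs, and let $\psi_m$ be equal on each arc to the mean of $\psi$ over it. Then $\int\psi_m=0$, $\Var\psi_m=O(m)$ and $\|\psi-\psi_m\|_1=O(m^{-\nu})$. So $\|P_j\psi\|_1=O(m\kappa^j+m^{-\nu})$, and we take $m=\lceil\kappa^{-j/2}\rceil$.
\end{proof}

\section{Smoothness of the conjugacy}\label{s3}

\subsection{Cohomological equation}
The arithmetic condition is needed only in the next statement.

\begin{pro}\label{coh}
Let $f$ be as in Section \ref{s2} and assume \eqref{arith}. Let $\phi:\Sone\to\mathbb{R}$ be Lipschitz, with $D\phi$ piecewise $\nu$-H\"older and $\int\phi\,d\mu=0$. Then there is a continuous function $u$ such that
\[
\phi=u-u\circ f.
\]
If $\rho$ is of bounded type, then $u$ is H\"older continuous.
\end{pro}

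\begin{proof}
Put $\phi_0=\phi$ and, for $j\ge1$,
\[
\phi_j=\frac1{q_{js}}\sum_{0\le i<q_{js}}\phi_{j-1}\circ f^i,\qquad
u_j=\frac1{q_{js}}\sum_{0\le i<q_{js}}S_i\phi_{j-1}.
\]
These functions are Lipschitz and have zero $\mu$-integral. Averaging the identity $S_i\phi_{j-1}-(S_i\phi_{j-1})\circ f=\phi_{j-1}-\phi_{j-1}\circ f^i$ over $i$ gives
\begin{equation}\label{tele}
u_j-u_j\circ f=\phi_{j-1}-\phi_j.
\end{equation}
By the chain rule, $D\phi_j=P_jD\phi$ almost everywhere. Since $\int D\phi=0$, Proposition \ref{decay} gives
\[
\|\phi_j\|_\infty\le\Var\phi_j=\|P_jD\phi\|_1=O(\theta^j).
\]
Fix $\theta<\theta_1<1$. By \eqref{koksma} and \eqref{arith},
\[
\|u_j\|_\infty\le(a_1+\dots+a_{js})\Var\phi_{j-1}=O(\theta_1^j).
\]
Hence $u=\sum_ju_j$ is continuous, and summing \eqref{tele} gives $\phi=u-u\circ f$.

Suppose now that $a_n\le a$ for all $n$. The function $u_j$ is a linear combination of the functions $\phi\circ f^l$ with $l<q_s+q_{2s}+\dots+q_{js}\le q_{js+2}$. The coefficients are nonnegative, and their sum is at most $q_{js}\le(a+1)^{js}$. For these $l$, \eqref{denjoy} and \eqref{koksma} give $Df^l\le e^{aV(js+2)}$. So $u_j$ has Lipschitz constant $O(\Lambda^j)$ for some $\Lambda>1$. Combining the two bounds on $u_j$, we get
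\[
|u_j(x)-u_j(y)|\le C(\Lambda^\sigma\theta_1^{1-\sigma})^j|x-y|^\sigma\qquad(0<\sigma<1).
\]
This is summable in $j$ when $\sigma$ is small.
\end{proof}

\subsection{Conjugacies between piecewise affine maps}

\begin{lemma}\label{affine}
Let $F$ and $G$ be piecewise affine circle homeomorphisms with irrational rotation number. If they are break-equivalent through $h$, then $h$ is a rotation.
\end{lemma}

\begin{proof}
The step function $\ln DG\circ h-\ln DF$ has no jumps, so it is constant. Since $h$ sends the invariant measure of $F$ to that of $G$, \eqref{denjoy} shows that the constant is zero. Thus $DG\circ h=DF$. It follows that $F$ and $G$ have the same constant $K$, and that $\Sigma_n^G\circ h=\Sigma_n^F$. Also $h(J_n^F(x))=J_n^G(h(x))$, so Lemma \ref{dist}(b) gives
\[
|h(J_n^F(x))|\le3K^2|J_n^F(x)|.
\]
Cover an arc $E$ by those $J_n^F(F^i(0))$, $0\le i<q_n$, that meet it. By \eqref{cover},
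\[
|h(E)|\le9K^2\bigl(|E|+2\sup_x|J_n^F(x)|\bigr).
\]
Letting $n\to\infty$, we see that $h$ is Lipschitz.

Differentiating $h\circ F=G\circ h$ now gives $Dh\circ F=Dh$ almost everywhere. For the operator $T$ of $F$ we therefore have $\int(T\psi)Dh=\int T(\psi\,Dh)=\int\psi\,Dh$. Take $\psi=\mathbf 1_E-|E|$. By \eqref{bv},
\[
|h(E)|-|E|=\int\psi\,Dh=\int(P_j\psi)\,Dh\longrightarrow0.
\]
So $h$ preserves the length of every arc.
\end{proof}

\section{Linearization}\label{s4}

\begin{pro}\label{lin}
For every $f\in\Cs$ there is a $C^1$ diffeomorphism $H_f$ fixing $0$ such that $H_f\circ f\circ H_f^{-1}$ is affine on $H_f(E)$ for every arc $E$ on which $f$ is $C^{2+\nu}$. If the rotation number is of bounded type, then $H_f$ is $C^{1+\sigma}$ for some $\sigma>0$.
\end{pro}

\begin{proof}
Since $D^2f/Df$ has zero integral, it has a primitive $\phi$ on the circle, which we normalize by $\int\phi\,d\mu=0$. The function $\omega=\ln Df-\phi$ is constant on each arc $E$ as in the statement. Take $u$ from Proposition \ref{coh}, add a constant so that $\int e^u=1$, and define
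\[
H_f(x)=\int_0^xe^{u(t)}\,dt.
\]
Then $H_f$ is a diffeomorphism with the stated regularity, and $F=H_f\circ f\circ H_f^{-1}$ satisfies
\[
\ln DF\circ H_f=u\circ f+\ln Df-u=\ln Df-\phi=\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Existence is Proposition \ref{lin}. Let $H$ be any $C^1$ diffeomorphism that fixes $0$ and conjugates $f$ to a piecewise affine map. The two piecewise affine maps are break-equivalent through $H\circ H_f^{-1}$. By Lemma \ref{affine} this is a rotation. It fixes $0$, so $H=H_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The piecewise affine maps that Proposition \ref{lin} associates with $f$ and $g$ are break-equivalent through $H_g\circ h\circ H_f^{-1}$. By Lemma \ref{affine} this map is a rotation $\tau$. Thus
\begin{equation}\label{formula}
h=H_g^{-1}\circ\tau\circ H_f,
\end{equation}
which has the required regularity.
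\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s5}

\subsection{Bounded combinatorics}
Let $f\in\Bs$. We first realize $f$ as a first return map of a circle homeomorphism $\hat f$. If $f$ has one discontinuity, take $\hat f=f$.

If it has two, they cut $I$ into consecutive intervals $E_1,E_2,E_3$. By irreducibility the images appear in the order $f(E_3),f(E_2),f(E_1)$. Attach a copy $E_4$ of $E_2$ to the right of $I$, and let $t:E_2\to E_4$ be the translation. Define $\hat f=f$ on $E_1\cup E_3$, $\hat f=t$ on $E_2$, and $\hat f=f\circ t^{-1}$ on $E_4$. This map preserves the cyclic order of the four intervals. So it is a piecewise $C^{2+\nu}$ homeomorphism of the circle obtained by closing up $I\cup E_4$. It has zero mean nonlinearity, and its first return map to $I$ is $f$. The length of this circle plays no role, as we may rescale it.

Let $r^n_\alpha$ be the return time of $I^n_\alpha$ to $I^n$ under $\hat f$, and put $r_n=\max_\alpha r^n_\alpha$, so that $r_0\le2$. Three facts follow by induction from the definition of a step.
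\begin{itemize}
\item The \emph{floors} $\hat f^i(I^n_\alpha)$, $\alpha\in\A$, $0\le i<r^n_\alpha$, partition the circle. Each lies in one of the intervals $I_\beta$ or $t(I_\beta)$, on which $\hat f$ is smooth.
\item A step adds the return time of the winner to that of the loser, and leaves the other return times unchanged. In particular $r_n\le r_{n+1}\le2r_n$.
\item The winner stays last in the domain or in the image, so it either wins or loses the next step.
\end{itemize}

\begin{lemma}\label{heights}
Let $L=2kd$. For every $n\ge0$,
\[
\min_\alpha r^n_\alpha\ge2^{-L}r_n\qquad\text{and}\qquad r_{n+L+1}\ge2r_n.
\]
\end{lemma}

\begin{proof}
Fix $n$. From time $n$ on, call a letter \emph{tall} once its return time is at least $r_n$. Some letter is tall at time $n$, and tall letters stay tall. Suppose that the set $S$ of tall letters differs from $\A$ and does not change during $2k$ consecutive steps. A letter outside $S$ wins one of the first $k$ steps, and a letter of $S$ wins one of the last $k$. So some step is won by $\alpha\notin S$ and the next one by $\beta\in S$. Then $\alpha$ loses to $\beta$ and becomes tall, a contradiction.

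Hence $\min_\alpha r^{n+L}_\alpha\ge r_n$, and one more step gives $r_{n+L+1}\ge2r_n$. Since $r_n\ge2^{-L}r_{n+L}$, the first inequality of the lemma holds at all times $\ge L$. At times $n<L$ it holds because $r_n\le2^L$.
\end{proof}

\begin{pro}\label{bounded}
The rotation number $\rho$ of $\hat f$ is irrational of bounded type, and $|I^n|$ tends to zero exponentially fast.
\end{pro}

\begin{proof}
A periodic orbit would meet every $I^n$ and return to it within its period. This is impossible because $\min_\alpha r^n_\alpha\to\infty$, so $\rho$ is irrational. The floors partition the circle, so $\sum_\alpha r^n_\alpha\,\mu(I^n_\alpha)=1$. By Lemma \ref{heights},
\begin{equation}\label{kac}
1/r_n\le\mu(I^n)\le2^L/r_n.
\end{equation}

Given $q\ge1$, let $\epsilon=\operatorname{dist}(q\rho,\mathbb{Z})$, so that $0<\epsilon<1/2\le1/r_0$. Let $n$ be the last index with $\epsilon<1/r_n$. Then $\epsilon<\mu(I^n)$, so $\hat f^q(I^n)$ meets $I^n$. Therefore
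\[
q\ge\min_\alpha r^n_\alpha\ge2^{-L-1}r_{n+1}\ge2^{-L-1}/\epsilon.
\]
For $q=q_m$ with $m\ge1$ we have $\epsilon<1/q_{m+1}$. Hence $a_{m+1}\le q_{m+1}/q_m\le2^{L+1}$, and $\rho$ is of bounded type.

In particular $q_m$ grows at most exponentially, while $\mu(I^n)$ decays exponentially by \eqref{kac} and Lemma \ref{heights}. So there is $c>0$ such that $I^n\subset J_{\lfloor cn\rfloor}(0)$ for all large $n$. Lemma \ref{dist}(c) finishes the proof.
\end{proof}

\begin{lemma}\label{letters}
If $f,g\in\Bs$ are circle homeomorphisms with the same combinatorics, there is a conjugacy $h$ from $f$ to $g$ that fixes $0$ and matches their partitions letter by letter.
\end{lemma}

\begin{proof}
The number of floors over $I^n_\beta$ that lie in $I_\alpha$ obeys the same recursion as $r^n_\beta$, so it depends only on the combinatorics. By unique ergodicity, its ratio to $r^n_\beta$ tends to $\mu(I_\alpha)$. Hence the numbers $\mu(I_\alpha)$ are the same for $f$ and $g$. The homeomorphism $x\mapsto\mu([0,x))$ conjugates $f$ to the exchange by translations with these lengths and the given combinatorial data. The same holds for $g$, and we compose the first conjugacy with the inverse of the second.
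\end{proof}

\subsection{Convergence of renormalizations}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{bounded}, Proposition \ref{lin} applies to $\hat f$. Restrict $H_{\hat f}$ to $\overline I$ and rescale its image. This gives a $C^{1+\sigma}$ diffeomorphism $H$ of $[0,1]$ such that $f_A=H\circ f\circ H^{-1}$ is affine on each $H(I_\alpha)$. A Rauzy--Veech step depends only on the order of the endpoints involved. So $f_A$ has the combinatorics of $f$, and $R^nf_A=H\circ R^nf\circ H^{-1}$ on $H(I^n)$.

Put $\epsilon_n=|I^n|^\sigma$, which is exponentially small by Proposition \ref{bounded}. The oscillation of $\ln DH$ on $I^n$ is $O(\epsilon_n)$. So for every interval $E\subset I^n$,
\[
\frac{|H(E)|}{|H(I^n)|}=\frac{|E|}{|I^n|}+O(\epsilon_n).
\]
Taking $E=I^n_\alpha$ and $E=R^nf(I^n_\alpha)$ bounds the two sums in $d_{C^2}(R^nf,R^nf_A)$.

The rescaled branches of $R^nf_A$ equal the identity, so it remains to compare $Z=Z_{I^n_\alpha}R^nf$ with the identity. On $I^n_\alpha$, the function $\ln DR^nf$ differs by a constant from $\ln DH-\ln DH\circ R^nf$. Thus $\ell=\ln DZ$ has oscillation $O(\epsilon_n)$. It vanishes somewhere by the mean value theorem, so $\|\ell\|_\infty=O(\epsilon_n)$.

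We claim that $D\ell$ is bounded in $C^\nu$, uniformly in $n$ and $\alpha$. Put $r=r^n_\alpha$, $\Delta_i=\hat f^i(I^n_\alpha)$ and $\psi=D^2\hat f/D\hat f$. Let $\gamma_0$ be the increasing affine map from $[0,1)$ onto $I^n_\alpha$, and let $\gamma_i=\hat f^i\circ\gamma_0$. Then
\[
D\ln D\gamma_i=\sum_{0\le l<i}(\psi\circ\gamma_l)\,D\gamma_l\quad(0\le i\le r),\qquad D\ell=D\ln D\gamma_r.
\]
The floors $\Delta_0,\dots,\Delta_{r-1}$ are disjoint. So $\ln D\gamma_i$ has oscillation at most $\|\psi\|_1$, which gives $D\gamma_i=O(|\Delta_i|)$. Substituting in the formula, we get $D\ln D\gamma_i=O(1)$, and hence $D^2\gamma_i=O(|\Delta_i|)$. The function $\psi$ is uniformly $\nu$-H\"older on the floors, so $(\psi\circ\gamma_l)D\gamma_l$ has $C^\nu$ norm $O(|\Delta_l|)$. Summing over $l<r$ proves the claim.

Every subinterval of $[0,1]$ of length $\eta$ contains a point where $|D\ell|\le2\|\ell\|_\infty/\eta$. By the claim, $\|D\ell\|_\infty=O(\epsilon_n/\eta+\eta^\nu)$, and we take $\eta=\sqrt{\epsilon_n}$. Since $Z(0)=0$, $DZ=e^\ell$ and $D^2Z=e^\ell D\ell$, we conclude that
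\[
\|Z-\mathrm{Id}\|_{C^2}=O(\epsilon_n^{\nu/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{t2} and \ref{t3}]
Let $h$ be the marked conjugacy. By Proposition \ref{bounded} we have $f,g\in\Cs$, so \eqref{formula} holds. The rotation $\tau$ fixes $0$, and therefore $H_f=H_g\circ h$. It follows that the maps $f_A=H_f\circ f\circ H_f^{-1}$ and $g_A=H_g\circ g\circ H_g^{-1}$ of the previous proof coincide, together with their partitions. This is Theorem \ref{t2}. Theorem \ref{t3} follows from Theorem \ref{t1} and the triangle inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bt} P. Berk and F. Trujillo, \emph{Rigidity for piecewise smooth circle homeomorphisms and certain GIETs}, Adv. Math. 441 (2024); arXiv:2210.14886.

\bibitem{cs1} K. Cunha and D. Smania, \emph{Renormalization for piecewise smooth homeomorphisms on the circle}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 441--462.

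\bibitem{cs2} K. Cunha and D. Smania, \emph{Rigidity for piecewise smooth homeomorphisms on the circle}, Adv. Math. 250 (2014), 193--226; arXiv:1201.1401.

\bibitem{dy} R. Douady and J.-C. Yoccoz, \emph{Nombre de rotation des diff\'eomorphismes du cercle et mesures automorphes}, Regul. Chaotic Dyn. 4 (1999), no. 4.

\bibitem{fgn} E. de Faria, P. Guarino and B. Nussenzveig, \emph{Automorphic measures and invariant distributions for circle dynamics}, arXiv:2306.13524.

\bibitem{gu1} S. Ghazouani and C. Ulcigrai, \emph{A priori bounds for GIETs, affine shadows and rigidity of foliations in genus two}, Publ. Math. IH\'ES 138 (2023).

\bibitem{gu2} S. Ghazouani and C. Ulcigrai, \emph{Regularity of conjugacies of linearizable generalized interval exchange transformations}, arXiv:2304.06628.

\bibitem{ggy} N. Goncharuk, I. Gorbovickis and M. Yampolsky, \emph{Hyperbolicity of renormalization for maps with multiple breaks}, arXiv:2609.14848.

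\bibitem{hm} M. Hairer and J. C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.

\bibitem{herman} M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.

\bibitem{katz} Y. Katznelson and D. Ornstein, \emph{The differentiability of the conjugation of certain diffeomorphisms of the circle}, Ergodic Theory Dynam. Systems 9 (1989), 643--680.

\bibitem{kk} K. Khanin and D. Khmelev, \emph{Renormalizations and rigidity theory for circle homeomorphisms with singularities of the break type}, Comm. Math. Phys. 235 (2003), 69--124.

\bibitem{kt09} K. Khanin and A. Teplinsky, \emph{Herman's theory revisited}, Invent. Math. 178 (2009), 333--344.

\bibitem{kt13} K. Khanin and A. Teplinsky, \emph{Renormalization horseshoe and rigidity for circle diffeomorphisms with breaks}, Comm. Math. Phys. 320 (2013), 347--377.

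\bibitem{ly} A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. 186 (1973), 481--488.

\bibitem{mmy} S. Marmi, P. Moussa and J.-C. Yoccoz, \emph{The cohomological equation for Roth-type interval exchange maps}, J. Amer. Math. Soc. 18 (2005), 823--872.

\bibitem{nt} A. Navas and M. Triestino, \emph{On the invariant distributions of $C^2$ circle diffeomorphisms of irrational rotation number}, Math. Z. 274 (2013), 315--321; arXiv:1207.1481.

\bibitem{sinai} Ya. G. Sinai and K. M. Khanin, \emph{Smoothness of conjugacies of diffeomorphisms of the circle with rotations}, Russian Math. Surveys 44 (1989), 69--99.

\bibitem{viana} M. Viana, \emph{Ergodic theory of interval exchange maps}, Rev. Mat. Complut. 19 (2006), 7--100.

\bibitem{yoccoz} J.-C. Yoccoz, \emph{Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 333--359.

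\end{thebibliography}

\end{document}
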